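\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}

\title[The weak Schottky problem for special curves]
{The weak Schottky problem for plane curves and for curves of given gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Andreotti and Mayer showed that the Jacobian locus and the hyperelliptic locus are irreducible components of loci defined by the dimension of the singular set of the theta divisor.
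We consider the analogous loci defined by points of higher multiplicity.
We prove that, for every $d\geq7$, the Jacobians of smooth plane curves of degree $d$ form an open subset of one of these loci.
We also prove that the locus of $k$-gonal Jacobians is an irreducible component of one of them for every $k\geq3$ and every genus $g\geq2(k-1)(k+3)$.
\end{abstract}
\maketitle

\section{Introduction}
Let $(X,\Theta)$ be a complex principally polarized abelian variety of dimension $g$, and let $\Sing_m\Theta$ be the set of points at which $\Theta$ has multiplicity at least $m$.
For $n\geq0$, we have the closed subset
$$
\NN^m_{g,n}=\{(X,\Theta)\in\mathcal{A}_g\mid\dim\Sing_m\Theta\geq n\}
$$
of the moduli space $\mathcal{A}_g$, which we endow with its reduced structure.
The Schottky problem asks which $(X,\Theta)$ are Jacobians, and the same question arises for each of the classical families of curves.
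Its weak form asks for a locus, defined in terms of $(X,\Theta)$ alone, in which the Jacobians of the family are dense in an irreducible component.
For two families, double points provide an answer.

\begin{theorem}[Andreotti-Mayer \cite{AM}]\label{thm:AM}
For $g\geq4$, the closure of the set of Jacobians is an irreducible component of $\NN^2_{g,g-4}$, and the closure of the set of hyperelliptic Jacobians is an irreducible component of $\NN^2_{g,g-3}$.
\end{theorem}

There are analogues for Prym varieties, due to Debarre \cite{D1} for unramified coverings and to Ikeda \cite{I} for branched ones.
Meng-Popa \cite{MP} and Huang-Jiang \cite{HJ} have recently shown that the equality $\dim\Sing_2\Theta=g-3$ characterizes hyperelliptic Jacobians.
In higher multiplicity, Casalaina-Martin and Friedman \cite{CF} characterized the intermediate Jacobians of cubic threefolds by a triple point.

Every non-hyperelliptic Jacobian satisfies $\dim\Sing_2\Theta=g-4$, so the loci $\NN^2_{g,n}$ do not single out any other family of curves.
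We know of no earlier analogue of Theorem~\ref{thm:AM} for plane curves, or for any gonality $k\geq3$.
Our main results supply both.

\begin{theorem}\label{thm:plane}
Let $d\geq7$, and put
$$
g=\binom{d-1}{2},\qquad m=\binom{\lfloor d/2\rfloor}{2},\qquad
n=\begin{cases}d/2&\text{if $d$ is even,}\\ d&\text{if $d$ is odd.}\end{cases}
$$
Then the Jacobians of smooth plane curves of degree $d$ form an open subset of $\NN^m_{g,n}$.
In particular, their closure is an irreducible component of $\NN^m_{g,n}$.
\end{theorem}

\begin{theorem}\label{thm:gonal}
Let $k\geq3$, $m>\lceil k/2\rceil$ and $g\geq4m(k-1)$, and put $n=g-mk+\lfloor k^2/4\rfloor$.
Then the closure of the set of Jacobians of $k$-gonal curves of genus $g$ is an irreducible component of $\NN^m_{g,n}$.
\end{theorem}

No such statement holds for plane quintics, which have $12$ moduli.
Their theta divisors have a single point of multiplicity greater than two, an odd point of order two, and it remains a triple point on a locus of dimension at least $15$ in $\mathcal{A}_6$.
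We do not settle the case $d=6$.
In Theorem~\ref{thm:gonal} the condition on $m$ is necessary, since for $m\leq\lceil k/2\rceil$ the set $\Sing_m\Theta$ has the same dimension for a general $k$-gonal curve as for a general curve \cite{P}.
The condition on $g$ is optimal up to a constant factor, since $n\geq0$ forces $g\geq mk/2$.
We make no claim about the other components of $\NN^m_{g,n}$.

The main point is to show that a deformation inside $\NN^m_{g,n}$ remains a Jacobian to first order.
Andreotti and Mayer use the heat equation to turn tangent cones into conormal vectors; see \cite{SV}, and \cite{CG} for points of higher multiplicity.
For a plane curve this is not enough, because the quadrics obtained from the relevant tangent cones all contain a Veronese surface.
We get further conormal vectors by integrating along translates of the curve which lie in $\Sing_m\Theta$.
Related obstructions to deforming subvarieties of Jacobians are studied by Izadi \cite{Iz}, and for the subvarieties $W_n$ by Debarre \cite{D2} and Lombardi-Tirabassi \cite{LT}.
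The results on $W_n$ do not apply directly here.
In Theorem~\ref{thm:plane} no single translate of $W_n$ is known in advance to deform, and in Theorem~\ref{thm:gonal} the largest components of $\Sing_m\Theta$ are more general degeneracy loci.

The proof has three parts.
In Section~\ref{sec:loci}, we describe the largest components of $\Sing_m\Theta$ for the curves in question, together with the tangent cones along them.
In Section~\ref{sec:quad}, we show that certain explicit quadrics span all quadrics containing the canonical curve.
In Section~\ref{sec:AM}, we prove by the heat equation that these quadrics are conormal to $\NN^m_{g,n}$, and deduce the two theorems from the resulting bound on the Zariski tangent space.

\section{Higher multiplicity loci and their tangent cones}\label{sec:loci}
Let $C$ be a smooth projective curve of genus $g$ with canonical bundle $K$, and fix integers $m\geq3$ and $n\geq0$.
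Line bundles on $C$ are written additively, and $C^{(i)}$ is the $i$-th symmetric product, with image $W_i\subset\Pic^i(C)$.
A property holds for a \emph{general} element if it holds on a non-empty Zariski open set.

We identify the theta divisor with $W_{g-1}$ by a theta characteristic, so that $-1$ corresponds to $L\mapsto K-L$.
For $L\in\Pic^{g-1}(C)$, let
$$
\mu_L:H^0(L)\otimes H^0(K-L)\longrightarrow H^0(K)
$$
be the multiplication map.
By the Riemann-Kempf singularity theorem \cite{K}, we have $\Sing_m\Theta=\{L\mid h^0(L)\geq m\}$.
Moreover, if $s_1,\dots,s_m$ and $t_1,\dots,t_m$ are bases of $H^0(L)$ and $H^0(K-L)$, then the leading term of the theta function at $L$ is a non-zero multiple of the polynomial
$$
\vartheta_L=\det(s_it_j)\in\Sym^mH^0(K).
$$

For a bilinear form $\gamma$ on $H^0(L)\times H^0(K-L)$, let $\vartheta_L^\gamma$ be the coefficient of $\varepsilon$ in $\det(s_it_j+\varepsilon\gamma(s_i,t_j))$.
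After choosing local trivializations, a point $q\in C$ defines a vector in $H^0(K)^\vee$, and hence a derivation $\partial_q$.
For $Q=q_1+\dots+q_i$, put $\partial_Q=\partial_{q_1}\cdots\partial_{q_i}$.
When $\deg Q=m-1$, let $s_Q\in H^0(L)$ be the determinant whose rows are $(s_i)_i$, $(s_i(q_1))_i,\dots,(s_i(q_{m-1}))_i$, and define $t_Q$ in the same way.
The Cauchy-Binet formula gives
\begin{equation}\label{eq:CB}
\partial_Q\vartheta_L^\gamma=\gamma(s_Q,t_Q),\qquad \partial_Q\vartheta_L=s_Qt_Q.
\end{equation}

We call $L\in\Pic^{g-1}(C)$ \emph{separated} if $h^0(L)=m$ and, for general $Q\in C^{(m-2)}$, the pencils $|L-Q|$ and $|K-L-Q|$ have different moving parts.

\begin{lemma}\label{lem:sep}
If $L$ is separated, then the tensors $s_Q\otimes t_Q$ for general $Q\in C^{(m-1)}$ span $H^0(L)\otimes H^0(K-L)$.
\end{lemma}
\begin{proof}
Suppose that $\gamma(s_Q,t_Q)=0$ for general, hence for all, $Q$.
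Choose general points $q_1,\dots,q_m$ and bases with $s_i(q_j)=t_i(q_j)=\delta_{ij}$, and put $\gamma_{ij}=\gamma(s_i,t_j)$.
Taking $Q=\sum_{l\neq i}q_l$, we get $\gamma_{ii}=0$.
Taking $Q=p+\sum_{l\neq i,j}q_l$ with $i\neq j$, we then get
$$
\gamma_{ij}s_j(p)t_i(p)+\gamma_{ji}s_i(p)t_j(p)=0\qquad(p\in C).
$$
Since $L$ is separated, $s_i/s_j$ is not a constant multiple of $t_i/t_j$.
Hence $\gamma_{ij}=\gamma_{ji}=0$.
\end{proof}

We call a line bundle $N$ \emph{birational} if $|N|$ has no base points and maps $C$ birationally onto its image.
In this case, the general position theorem \cite[III.1]{ACGH} shows that
\begin{equation}\label{eq:gp}
\text{$|N-D|$ has no base points for general $D$ with $\deg D\leq h^0(N)-2$.}
\end{equation}
If $h^0(L)=m$ and the moving part $M$ of $L$ is birational, then the moving part of $|L-Q|$ is $|M-Q|$ by \eqref{eq:gp}.
So for such $L$ we have the criterion
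\begin{equation}\label{eq:crit}
H^0(K-L-M)=0\ \Longrightarrow\ \text{$L$ is separated.}
\end{equation}

Let $M$ be a line bundle of degree $g-1-j$ with $j\geq1$ and $h^0(M)=m$, so that $h^0(K-M)=m+j$.
We call $M$ \emph{admissible} if the following conditions hold:
\begin{enumerate}
\item[(A1)] $K-M$ is birational;
\item[(A2)] for general $D'\in C^{(j-1)}$, the bundle $M+D'+p$ is separated for \emph{every} $p\in C$;
\item[(A3)] for general $D\in C^{(j)}$, the map $\mu_{M+D}$ has rank $g-n$.
\end{enumerate}
Note that (A1) and \eqref{eq:gp} already give $h^0(M+D'+p)=m$ for general $D'$ and every $p$.

\subsection*{Plane curves}
Let $C\subset\PP^2$ be any smooth curve of degree $d\geq7$, and let $m,n$ be as in Theorem~\ref{thm:plane}.
Put $a=\lfloor d/2\rfloor-2$ and $b=d-3-a$.
Then $a\geq1$, $b\geq3$, $K=\OO_C(a+b)$, $m=\binom{a+2}{2}$ and $n=g-1-ad$.
We have $(b,n)=(a+1,b+1)$ for even $d$, and $(b,n)=(a+2,2b+1)$ for odd $d$.
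Let $S^i$ be the space of forms of degree $i$ in $x_0,x_1,x_2$, so that $H^0(\OO_C(i))=S^i$ for $i<d$.

\begin{proposition}\label{prop:plane}
\begin{enumerate}
\item The irreducible components of $\Sing_m\Theta$ of dimension at least $n$ are $W=\OO_C(a)+W_n$ and $K-W$.
\item The bundle $\OO_C(a)$ is admissible.
\end{enumerate}
\end{proposition}

For even $d$, part (1) is contained in Noether's theorem \cite{H}.
We use splitting types, as in \cite{LV}.
Septics require a separate lemma.
Let $V=H^0(\Omega^1_{\PP^2}(4))=\Ker(S^1\otimes S^3\to S^4)$, which has dimension $15$, and let $V(-D)$ be the subspace of sections vanishing on $D$.

\begin{lemma}\label{lem:seven}
Let $d=7$.
Then $\dim V(-D)=1$ for general $D\in C^{(7)}$, and these lines span $V$.
\end{lemma}
\begin{proof}
Clearly $V(-D)\neq0$.
The second Chern class of $\Omega^1_{\PP^2}(t)$ is $1,3,7$ for $t=2,3,4$.
If $0\neq\sigma\in V(-D)$ vanished along a curve, then four points of $D$ would lie on a line or six on a conic, which is not the case.
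So $\sigma$ has finitely many zeros, and therefore vanishes only on $D$.
The wedge product of two sections in $V$ is a quintic form, so the sections are dependent at some point outside $D$.
Hence $\dim V(-D)=1$, and it follows that $\dim V(-D')=15-2i$ for general $D'$ of degree $i\leq7$.

It now suffices to show that, for $i\leq6$, the spaces $V(-D'-p)$ with $p$ general span $V(-D')$.
For $i\leq5$, two of them do so by a dimension count.
For $i=6$, they would otherwise lie in a plane $\langle\sigma,\sigma'\rangle$, where $\sigma$ has finitely many zeros.
The quintic $\sigma\wedge\sigma'$ would vanish on $C$, hence identically.
Then $\sigma'/\sigma$ would be a regular function outside a finite set, hence a constant, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
(1) The sets $W$ and $K-W$ have dimension $n$ and lie in $\Sing_m\Theta$.
Let $L\in\Sing_m\Theta$.
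We may assume that $\pi=(x_0:x_1):C\to\PP^1$ has degree $d$.
Write $E=\pi_*L=\bigoplus_{i=1}^d\OO(c_i-1)$.
Then $\sum c_i=0$, the sum of the positive $c_i$ is $h^0(L)$, and replacing $L$ by $K-L$ changes the signs of the $c_i$.
Multiplication by $x_2$ gives $\varphi:E\to E(1)$.
It preserves no proper non-zero subbundle, because $x_2/x_0$ generates the function field of $C$ over that of $\PP^1$.
Hence the $c_i$ fill an interval of integers, for the summands above a gap would be preserved.
In particular some $c_i$ is zero.

If at most $a+1$ of the $c_i$ are positive, their sum is at most $1+\dots+(a+1)=m$.
Equality must hold, so $\OO(a)\subset E$ and $L\in W$.
Similarly, $L\in K-W$ if at most $a+1$ of them are negative.

In the remaining case $d=2a+5$, exactly $a+2$ of the $c_i$ are positive, and exactly one is zero.
Let $E^+$ be the sum of the summands with $c_i>0$.
The map $E^+\to(E/E^+)(1)$ induced by $\varphi$ is non-zero, so its image is the summand $\OO$.
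Its kernel $E'$ has rank $a+1$, satisfies $\det E'=\det E^+$, and gives a complex
$$
\pi^*E'(-1)\xrightarrow{\ x_2-\varphi\ }\pi^*E^+\longrightarrow L.
$$
The first map is injective, since the eigenvectors of $\varphi$ span a general fiber of $E$ and so cannot all lie in $E'$.
Its cokernel has rank one and determinant $\OO_C(a+1)$.
Dividing by the torsion, we get a subsheaf $\OO_C(a+1)-D\subset L$, with $D$ effective, which contains all sections of $L$.
Thus $D$ imposes at most $a+2$ conditions on $S^{a+1}$.

A subscheme of $\PP^2$ of length $a+3$ imposes independent conditions on $S^{a+1}$ unless it lies on a line.
So if $\deg D\geq a+3$, there is a linear form $\lambda$ with $H^0(\OO_C(a+1)-D)=\lambda S^a$.
Then $\lambda$ vanishes on $D$, and $L\in W$.
If $\deg D\leq a+2$, then $L$ lies in $\OO_C(a+1)+W_{a+2}-W_{a+2}$, which has dimension at most $2a+4<n$.

(2) Here $j=n$ and $K-\OO_C(a)=\OO_C(b)$, so (A1) is clear.
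We have $h^0(\OO_C(b-a))\leq n-1$, since $3\leq d/2-1$ for even $d$ and $6\leq d-1$ for odd $d$.
So $H^0(\OO_C(b-a)-D')=0$, and (A2) follows from \eqref{eq:crit}.
If $d\geq8$, then
\begin{equation}\label{eq:few}
n<\binom{b+1}{2}=\dim S^{b-1}.
\end{equation}
A general $D\in C^{(n)}$ thus imposes independent conditions on $S^{b-1}$, and its ideal sheaf $\II_D$ in $\PP^2$ is $b$-regular.
Hence $S^a\cdot H^0(\II_D(b))=H^0(\II_D(a+b))$, which has dimension $g-n$.
If $d=7$, then $\Ker\mu_{\OO_C(1)+D}=V(-D)$, and the rank is $8=g-n$ by Lemma~\ref{lem:seven}.
\end{proof}

\subsection*{Coverings of the line}
Let $k,m,g,n$ be as in Theorem~\ref{thm:gonal}.
In this setting we put $a=\lfloor k/2\rfloor$ and $b=\lceil k/2\rceil$, so that $n=g-mk+ab>0$.
A vector bundle on $\PP^1$ is \emph{balanced} if the degrees of its summands differ by at most one.
Let $G$ and $G'$ be the balanced bundles of ranks $a$ and $b$ and of degrees $m-a$ and $m-b$, and put $E_0=G\oplus G'^{\vee}(-2)$.
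For a covering $\pi:C\to\PP^1$ of degree $k$, let $\Sigma_E$ be the set of line bundles $L$ with $\pi_*L\simeq E$.

\begin{theorem}[Larson \cite{L}, Cook-Powell--Jensen \cite{CJ}, Larson-Larson-Vogt \cite{LLV}]\label{thm:split}
Let $\pi$ be a general covering of degree $k$ and genus $g$, let $E$ have rank $k$, and put $u(E)=h^1(E\otimes E^\vee)$.
Then $\Sigma_E$ is empty if $u(E)>g$, and has dimension $g-u(E)$ otherwise.
It is irreducible if $u(E)<g$.
\end{theorem}

\begin{corollary}\label{cor:split}
For a general covering, the irreducible components of $\Sing_m\Theta$ of dimension at least $n$ are $\overline{\Sigma}_{E_0}$ and $K-\overline{\Sigma}_{E_0}$.
\end{corollary}
\begin{proof}
Let $E=\bigoplus\OO(c_i-1)$ with $\sum c_i=0$, and suppose that $p$ of the $c_i$ are positive, with sum $h\geq m$.
Then
$$
u(E)\geq\sum_{c_i>0\geq c_l}(c_i-c_l-1)=kh-p(k-p)\geq mk-ab.
$$
Equality holds throughout exactly when $E$ is $E_0$ or $E_0^\vee(-2)$.
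\end{proof}

We will compute on one particular covering.
Define integers $\ell,r,e,\delta$ by
\begin{align*}
m&=a(\ell+1)-r,&&0\leq r<a,\\
g&=(e-1)(k-1)-\delta,&&a\leq\delta\leq a+k-2.
\end{align*}
Our assumptions give
\begin{equation}\label{eq:num}
e\geq4m+2,\quad k\leq2m-2,\quad\delta\leq3m-5,\quad1\leq\ell<m,\quad b\ell<2m.
\end{equation}
Let $\Delta$ be a set of $\delta$ general points of $\PP^1\times\PP^1$, with coordinates $x=(x_0:x_1)$ and $y=(y_0:y_1)$, and let $Y$ be the blow-up along $\Delta$.
For $\Gamma\subset\Delta$, let $H(i,l;\Gamma)$ be the space of forms of bidegree $(i,l)$ vanishing on $\Gamma$, and let $\OO(i,l;\Gamma)$ be the corresponding line bundle on $Y$.
For $i,l\geq0$, this space has dimension $\max\{0,(i+1)(l+1)-|\Gamma|\}$.
Products of linear forms show that $\II_\Gamma(i,l)$ is globally generated if $i\geq|\Gamma|$ and $l\geq1$, or if $l\geq|\Gamma|$ and $i\geq1$.

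Splitting $\Delta$ into sets of at most $k-1$ and $a-1$ points, we see that $\II_\Delta(k,a)$ is globally generated, and hence so is $\II_\Delta^2(e,k)$.
The associated linear system on $Y$ has no base points and has self-intersection $2ek-4\delta>0$.
A general member $C_0$ is thus a smooth irreducible curve of genus $g$, with $K=\OO(e-2,k-2;\Delta)|_{C_0}$.
The projections to the $x$-line and the $y$-line define pencils on $C_0$, with line bundles $A$ and $B$.
The first is a covering $\pi$ of degree $k$.

Serre duality on $Y$ and the restriction sequence give
\begin{equation}\label{eq:sections}
H^0(C_0,\OO(i,l;\Gamma))=H(i,l;\Gamma)
\end{equation}
if $i\leq e-2$, $l\leq k-2$ and $|\Delta\setminus\Gamma|\leq(e-1-i)(k-1-l)$.
By \eqref{eq:num}, this covers every use of \eqref{eq:sections} below.
Moreover,
\begin{equation}\label{eq:bir}
\text{$\OO(i,l;\Gamma)|_{C_0}$ is birational if $i\geq e-3-\ell$ and $l\geq1$.}
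\end{equation}
Indeed $i>\delta$, so the system has no base points and contains the products of all forms of bidegree $(1,1)$ with a fixed form.

\begin{proposition}\label{prop:gonal}
For each subset $\Gamma\subset\Delta$ of $r$ points, the bundle $M_\Gamma=\OO(\ell,a-1;\Gamma)|_{C_0}$ is admissible.
Moreover, $M_\Gamma+D\in\Sigma_{E_0}$ for general $D$ of degree $g-1-\deg M_\Gamma$.
\end{proposition}
\begin{proof}
Put $M=M_\Gamma$ and $N=K-M=\OO(e-2-\ell,b-1;\Delta\setminus\Gamma)|_{C_0}$.
By \eqref{eq:sections}, we have $h^0(M)=m$ and
$$
j=h^0(N)-m=b(e-1-\ell)-\delta+r-m>0.
$$
Condition (A1) follows from \eqref{eq:bir}.
For general $D\in C_0^{(j)}$, the bundle $L=M+D$ has $D$ in its base locus, and \eqref{eq:sections} gives, for $i\geq0$,
$$
h^0(L-iA)=\max\{0,m-ia\},\qquad h^0(K-L-iA)=\max\{0,m-ib\}.
$$
Hence $\pi_*L\simeq E_0$.
Put $Z=(\Delta\setminus\Gamma)\cup D\subset\PP^1\times\PP^1$.
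The same equalities identify $G$ and $G'$ with the direct images of $\II_\Gamma(\ell,a-1)$ and $\II_Z(e-2-\ell,b-1)$ on the $x$-line.

We prove (A3).
Since $G$ and $G'$ are globally generated, the map $H^0(G)\otimes H^0(G')\to H^0(G\otimes G')$ is onto, and its target has dimension $mk-ab=g-n$.
This target is contained in $H(0,a-1;\emptyset)\otimes H^0(\II_Z(e-2,b-1))$, so it suffices to show that multiplication is injective on the latter space.
By \eqref{eq:num},
$$
|Z|=b(e-1-\ell)-m\geq(e-1)(b-1),
$$
and so $H^0(\II_Z(e-2,b-2))=0$ for general $D$.
The direct image of $\II_Z(e-2,b-1)$ on the $y$-line therefore has no summand of positive degree.
Its sections generate a trivial summand, which gives the injectivity.

We prove (A2).
If $k\geq4$, then $M$ has no base points.
Its sections include $x_0s$ and $x_1s$ for some $s\neq0$, and they restrict to all forms of degree $a-1\geq1$ on a general line $x=\text{const}$.
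So $M$ is birational.
Furthermore,
$$
h^0(N-M)\leq h^0(N-B)+2r=m+j-(e-1-\ell)+2r<j.
$$
Hence $H^0(N-M-D')=0$, and \eqref{eq:crit} applies.
If $k=3$, then $M=(m-1)A$, and the moving part of $|M-Q|$ is $|A|$ for general $Q\in C_0^{(m-2)}$.
By \eqref{eq:bir} and \eqref{eq:gp}, the bundle $N-A-D'$ has $m-1$ sections and no base points.
So for every $p$ we have $H^0(N-A-D'-p-Q)=0$ for general $Q$, and $M+D'+p$ is separated.
\end{proof}

\section{Quadrics containing canonical curves}\label{sec:quad}
For a line bundle $N$ on a curve $C$, put
$$
R(N)=\Ker\bigl(H^0(N)\otimes H^0(K)\longrightarrow H^0(N+K)\bigr).
$$
Sections of line bundles act on the first factor.
The image of $R(K)$ in $\Sym^2H^0(K)$ is the space $I_2(C)$ of quadrics containing the canonical curve.
For $L\in\Pic^{g-1}(C)$, we also have the Gaussian map
$$
\mu'_L:\Ker\mu_L\longrightarrow H^0(2K);\quad\sum s_i\otimes t_i\longmapsto\sum t_i\,ds_i.
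$$
To an admissible bundle $M$ of degree $g-1-j$ we attach two subspaces.
The first is the span $I(M)\subset R(K)$ of $H^0(M)\cdot R(K-M)$.
The second is the span $J(M)\subset H^0(2K)$ of the images of $\mu'_{M+D}$ for general $D\in C^{(j)}$.
The arguments below are valid when $D$ ranges over any non-empty Zariski open set.

\begin{proposition}\label{prop:spanplane}
For a smooth plane curve of degree $d\geq7$ and $M=\OO_C(a)$, we have $I(M)=R(K)$ and $\dim J(M)\geq(d-3)^2-1$.
\end{proposition}
\begin{proof}
Let $F$ be the equation of $C$, and put $c=d-3$.
An element of $R(K)$ is a form $\rho(x,y)$ of bidegree $(c,c)$ on $\PP^2\times\PP^2$ with $\rho(x,x)=h(x)F(x)$ for some $h\in S^{c-3}$.
Choose $\tilde F(x,y)$ of bidegree $(3,c)$ with $\tilde F(x,x)=F(x)$.
Then $\rho-h(x)\tilde F$ vanishes on the diagonal, so it lies in the ideal generated by the $x_iy_l-x_ly_i$.
These generators and $\tilde F$ have degree at most $3\leq b$ in $x$.
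Hence $\rho\in S^a\cdot R(\OO_C(b))$.

The space $H^0(\Omega^1_{\PP^2}(c))$ has dimension $c^2-1$.
It injects into $H^0(2K)$, because $H^0(\Omega^1_{\PP^2}(-3))$ and $H^0(\OO_C(-3))$ vanish.
We show that its image lies in $J(M)$.
For $d=7$, this is Lemma~\ref{lem:seven}.
For $d\geq8$, take $s\in S^{a-1}$ and $t\in H^0(\II_D(b-1))$.
Then
\begin{equation}\label{eq:wronsk}
\mu'_{M+D}(x_is\otimes x_lt-x_ls\otimes x_it)=st\,(x_l\,dx_i-x_i\,dx_l).
\end{equation}
By \eqref{eq:few}, the forms $t$ span $S^{b-1}$ as $D$ varies.
So the right-hand sides span $H^0(\Omega^1_{\PP^2}(c))$.
\end{proof}

\begin{proposition}\label{prop:spangonal}
On the curve $C_0$, put $I=\sum_\Gamma I(M_\Gamma)$ and $J=\sum_\Gamma J(M_\Gamma)$.
\begin{enumerate}
\item $\dim J\geq g-2k+2$.
\item If $k\neq4$, then $I=R(K)$.
\item Let $k=4$, let $L_0=M_\Gamma+D$ with $D$ general, and let $U$ be any analytic neighborhood of $L_0$ in $\Sigma_{E_0}$.
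Then $I_2(C_0)$ is spanned by the image of $I$ and the quadrics $\partial_Q\vartheta_L$ for $L\in U$ and $Q\in C_0^{(m-2)}$.
\end{enumerate}
\end{proposition}

We first prove two lemmas on the spaces $R(N)$.
Part (1) of the next lemma is classical.
Part (2) adapts to $R(N)$ the induction by projections from points of the curve used by Ikeda \cite[Proposition~3.1]{I}.

\begin{lemma}\label{lem:proj}
Let $N$ be birational, and put $h=h^0(N)$.
\begin{enumerate}
\item The map $H^0(N)\otimes H^0(K)\to H^0(N+K)$ is onto.
\item For each $i\leq h-3$, the subspaces $R(N-D)$ for general $D\in C^{(i)}$ span $R(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that $N'=N-D$ satisfies
\begin{equation}\label{eq:dimR}
\dim R(N')=g\,h^0(N')-(\deg N'+g-1)
\end{equation}
for general $D$ of degree at most $h-2$.
The inequality $\geq$ is clear.
If $\deg D=h-2$, then $R(N')\simeq H^0(K-N')$ by \eqref{eq:gp} and the base point free pencil trick, and equality holds.
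In general, evaluation of the first factor at $p$ maps $R(N')$ to $H^0(K-p)$ with kernel $R(N'-p)$.
So $\dim R(N')\leq\dim R(N'-p)+g-1$, and \eqref{eq:dimR} follows by descending induction on $\deg D$.
This proves (1).

If $\deg D\leq h-4$ and $p,p'$ are general, then \eqref{eq:dimR} shows that $R(N'-p)$ and $R(N'-p')$ have codimension $g-1$ in $R(N')$, while their intersection $R(N'-p-p')$ has codimension $2g-2$.
So they span $R(N')$, and (2) follows by induction on $i$.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $z_0,z_1$ be sections of a line bundle $P$ without common zeros.
If $N-P$ is birational and $H^0(N+P)=z_0H^0(N)+z_1H^0(N)$, then $R(N+P)=z_0R(N)+z_1R(N)$.
\end{lemma}
\begin{proof}
Write $\rho\in R(N+P)$ as $z_0\rho_0+z_1\rho_1$ with $\rho_i\in H^0(N)\otimes H^0(K)$.
The images of $\rho_0$ and $\rho_1$ in $H^0(N+K)$ are $z_1\sigma$ and $-z_0\sigma$ for some $\sigma\in H^0(N-P+K)$.
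By Lemma~\ref{lem:proj}, $\sigma$ lifts to $\rho'\in H^0(N-P)\otimes H^0(K)$.
Then $\rho=z_0(\rho_0-z_1\rho')+z_1(\rho_1+z_0\rho')$ is the required expression.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spangonal}]
We use two remarks.
First, for $i\geq0$ the spaces $H(i,a-1;\Gamma)$ span $H(i,a-1;\emptyset)$ as $\Gamma$ varies.
Indeed $\delta>r$, so the forms of degree $r$ in $y$ which vanish on the various $\Gamma$ span all forms of degree $r$.
Second, for $i\geq\delta$ and $l\geq1$, the groups $H^1(\II_\Delta(i-1,l))$ and $H^1(\II_\Delta(i,l-1))$ vanish.
Hence $H(i,l;\Delta)$ generates $H(i+1,l;\Delta)$ under multiplication by $x_0,x_1$, and generates $H(i,l+1;\Delta)$ under multiplication by $y_0,y_1$.
Put
$$
N_0=K-\ell A-(a-1)B=\OO(e-2-\ell,b-1;\Delta)|_{C_0},
$$
which is a subsheaf of every $K-M_\Gamma$.

(1) Formula \eqref{eq:wronsk} holds for $s\in H^0(M_\Gamma-A)$ and $t\in H^0(K-M_\Gamma-A-D)$.
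The latter space has dimension $m-b>0$, so the sections $t$ span $H^0(K-M_\Gamma-A)\supset H^0(N_0-A)$ as $D$ varies.
By the two remarks, $J$ contains $(x_1\,dx_0-x_0\,dx_1)H^0(K-2A)$, which has dimension $g-2k+2$.

(2) By the first remark,
\begin{equation}\label{eq:contains}
I\supset H(\ell,a-1;\emptyset)\cdot R(N_0).
\end{equation}
Starting from $N_0$, we apply Lemma~\ref{lem:pencil} $\ell$ times with $P=A$ and $a-1$ times with $P=B$.
Its hypotheses hold by the second remark and \eqref{eq:bir}, because $k\neq4$ implies that $a=1$ or $b\geq3$.
So the right-hand side of \eqref{eq:contains} is $R(K)$.

(3) Let $\mathcal{E}\subset\pi_*K$ be the subbundle generated by global sections.
It has rank $3$, and is the direct image of $\II_\Delta(e-2,2)$.
The kernel of the surjection $\Sym^2H^0(K)\to H^0(\Sym^2\mathcal{E})$ is the space of quadrics containing a rational normal scroll.
It is spanned by the minors
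$$
(x_0\eta)(x_1\eta')-(x_1\eta)(x_0\eta')\qquad(\eta,\eta'\in H^0(K-A)).
$$
We have $x_0t\otimes x_1\eta'-x_1t\otimes x_0\eta'\in R(N_0)$ for $t\in H^0(N_0-A)$.
By \eqref{eq:contains} and the second remark, the minors therefore lie in the image of $I$.
The quotient of $I_2(C_0)$ by their span is $H^0(\mathcal{F})$, where $\mathcal{F}=\Ker(\Sym^2\mathcal{E}\to\pi_*(2K))$.

The bundle $\mathcal{F}$ has rank $2$ and degree $g-5$ by \cite[Section~6]{S}.
The bundle $\mathcal{E}$ contains $\OO(e-2-\delta)\otimes\langle y_0^2,y_0y_1,y_1^2\rangle$.
So the conic $(y_0^2)(y_1^2)-(y_0y_1)^2$ and the equation of $C_0$ give generically independent invertible subsheaves of $\mathcal{F}$, of degrees $2e-4-2\delta$ and $e-4-2\delta$.
As $\delta\leq4$ and $m\geq3$, both degrees are at least $2m-4$.
Thus $\mathcal{F}(4-2m)$ is globally generated, and it has $g-4m+5=n+1$ independent sections.

For $L\in U$, the sections of $L$ and $K-L$ generate subbundles $G\subset\pi_*L$ and $G'\subset\pi_*(K-L)$ of rank $2$ and degree $m-2$.
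Multiplication $G\otimes G'\to\mathcal{E}$ is a $2\times2$ matrix whose determinant is a section $f_L\in H^0(\mathcal{F}(4-2m))$, defined up to a scalar.
It defines a conic bundle containing $C_0$.
The general conic is smooth for $L=L_0$, where it is the conic written above, and so for all $L\in U$ after shrinking $U$.

The map $L\mapsto[f_L]$ has countable fibers.
Indeed, over the open subset $T\subset\PP^1$ where the conics are smooth, the matrix has rank one at every point of the conic bundle.
Its image is a line bundle which restricts to $L$ on $\pi^{-1}(T)$.
A smooth conic bundle over $T$ has countable Picard group, and $C_0\setminus\pi^{-1}(T)$ is finite, so $[f_L]$ leaves only countably many choices for $L$.
Splitting loci have at most their expected codimension in any family \cite{L}, so $\dim U\geq n$.
It follows that the $f_L$ span $H^0(\mathcal{F}(4-2m))$.

Finally, let $Q\in C_0^{(m-2)}$ be general, and take bases $s_1,s_2$ of $H^0(L-Q)$ and $t_1,t_2$ of $H^0(K-L-Q)$.
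Up to a non-zero scalar, $\partial_Q\vartheta_L$ is $(s_1t_1)(s_2t_2)-(s_1t_2)(s_2t_1)$, and its class in $H^0(\mathcal{F})$ is $(s_1\wedge s_2)(t_1\wedge t_2)f_L$.
The binary form $s_1\wedge s_2$ has degree $m-2$ and vanishes on $\pi(Q)$.
It is not zero, since $h^0(L-A)=m-2$ gives $H^0(L-A-Q)=0$.
The same holds for $t_1\wedge t_2$.
We thus obtain $h^2f_L$ for a general binary form $h$ of degree $m-2$.
These classes span $H^0(\OO(2m-4))\cdot H^0(\mathcal{F}(4-2m))=H^0(\mathcal{F})$.
\end{proof}

\section{Andreotti-Mayer loci of higher multiplicity}\label{sec:AM}
Let $\mathfrak{H}_g$ be the Siegel upper half-space, and let $\theta(z,\tau)$ be Riemann's theta function on $\CC^g\times\mathfrak{H}_g$.
In the universal family of the tori $\CC^g/(\mathbb{Z}^g+\tau\mathbb{Z}^g)$, let $\mathcal{S}$ be the analytic subspace defined by the derivatives of $\theta$ with respect to $z$ of order less than $m$.
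It is proper over $\mathfrak{H}_g$, and its fibers are supported on $\Sing_m\Theta$.

A tangent vector to $\mathfrak{H}_g$ is a symmetric matrix $v=(v_{il})$.
By the heat equation, the derivative of $\theta$ along $v$ is
$$
D_v\theta=\frac{1}{4\pi\sqrt{-1}}\sum_{i,l}v_{il}\frac{\partial^2\theta}{\partial z_i\partial z_l}.
$$
So $(w,v)$ is tangent to $\mathcal{S}$ at $(z,\tau)$ if and only if
\begin{equation}\label{eq:lift}
\text{$D_v\theta+\partial_w\theta$ vanishes to order at least $m$ at $z$.}
\end{equation}
If such a $w\in\CC^g$ exists, we say that $v$ \emph{lifts} at $z$.

Let $\tau_0$ be the period matrix of a curve $C$ for a standard system of loops $\alpha_\nu,\beta_\nu$.
The differentials $\omega_1,\dots,\omega_g$ dual to the $\alpha_\nu$ identify $\CC^g$ with $H^0(K)^\vee$.
We regard $v$ as the bilinear form on $H^0(K)$ with $v(\omega_i,\omega_l)=v_{il}$.
The differential of the period map sends $\xi\in H^1(T_C)=H^0(2K)^\vee$ to a fixed non-zero multiple of the form $(\eta,\eta')\mapsto\langle\xi,\eta\eta'\rangle$.
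Hence $v$ comes from some $\xi$ if and only if $v$ vanishes on $R(K)$.

As in \cite{AM} and \cite{D1}, we first select the part of $\mathcal{S}$ which deforms along a given branch.
Let $\tilde{\NN}\subset\mathfrak{H}_g$ be the reduced inverse image of $\NN^m_{g,n}$.
For an irreducible locally closed analytic subset $\NN\subset\tilde{\NN}$, let $\mathcal{Z}(\NN)$ be the set of points at which $\mathcal{S}|_\NN$ has dimension at least $\dim\NN+n$.

\begin{lemma}\label{lem:Z}
The set $\mathcal{Z}(\NN)$ is closed in $\mathcal{S}|_\NN$ and invariant under $z\mapsto-z$.
Its fiber over each point of $\NN$ has dimension at least $n$.
\end{lemma}
\begin{proof}
The first assertion is clear.
All fibers of $\mathcal{S}|_\NN$ have dimension at least $n$, so some irreducible component dominates $\NN$ with general fiber of dimension at least $n$.
This component lies in $\mathcal{Z}(\NN)$.
It maps onto $\NN$ by properness, and all its fibers have dimension at least $n$ by semi-continuity.
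\end{proof}

\begin{lemma}\label{lem:lift}
Let $\NN$ be a reduced germ of an analytic subset of $\tilde{\NN}$ at $\tau_0$.
Let $L$ be separated, with $\mu_L$ of rank $g-n$, and suppose that $(L,\tau_0)\in\mathcal{Z}(\NN')$ for every irreducible component $\NN'$ of $\NN$.
Then every vector in the Zariski tangent space $T_{\NN,\tau_0}$ lifts at $L$, and at all points of $\Sing_m\Theta$ near $L$.
\end{lemma}
\begin{proof}
By \eqref{eq:CB} and Lemma~\ref{lem:sep}, the differentials in $z$ of the derivatives of $\theta$ of order $m-1$ span the image of $\mu_L$ at $L$.
So $g-n$ of these derivatives define a manifold which contains $\mathcal{S}$ near $(L,\tau_0)$ and is locally isomorphic to $\CC^n\times\mathfrak{H}_g$ over $\mathfrak{H}_g$.
The germ $\CC^n\times\NN'$ is irreducible of dimension $\dim\NN'+n$, so all equations of $\mathcal{S}$ vanish on it.
They therefore vanish on the reduced space $\CC^n\times\NN$.
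Thus $\mathcal{S}|_\NN\simeq\CC^n\times\NN$ near $(L,\tau_0)$.
\end{proof}

The next proposition is the central step.

\begin{proposition}\label{prop:key}
Let $M$ be admissible of degree $g-1-j$.
If $v$ lifts at $M+D$ for general $D\in C^{(j)}$, then $v$ vanishes on $I(M)$.
\end{proposition}
\begin{proof}
Put $N=K-M$, and let $D'\in C^{(j-1)}$ be general.
Take $s\in H^0(M)$ and $\sum t_i\otimes\eta_i\in R(N-D')$.
Since $j-1\leq h^0(N)-3$, Lemma~\ref{lem:proj} reduces us to proving that $\sum v(st_i,\eta_i)=0$.

For $p\in C$, put $L_p=M+D'+p$.
We identify $H^0(L_p)$ with $H^0(M)$, and $H^0(K-L_p)$ with $H^0(N-D'-p)\subset H^0(N)$.
By \eqref{eq:gp}, the latter spaces form a vector bundle on $C$.
Let $z:\tilde C\to\CC^g$ be a lift of $p\mapsto L_p$ to the universal covering.
Outside the inverse image of a finite subset of $C$, there is a vector $w(p)$ satisfying \eqref{eq:lift} at $z(p)$.
We consider the $1$-form
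$$
\psi=\sum_i\langle w(p),st_i\rangle\,\eta_i(p).
$$

We claim that $\psi$ does not depend on the choice of $w(p)$ and extends holomorphically to $\tilde C$.
Let $\zeta$ be a local coordinate at an arbitrary point $p_0$, and put $t_p=\sum_i(\eta_i/d\zeta)(p)\,t_i$.
Then $\psi=\langle w(p),st_p\rangle\,d\zeta$.
Since $\sum t_i\eta_i=0$, we have $t_p\in H^0(N-D'-p)$.
By (A2) and Lemma~\ref{lem:sep}, there are $m^2$ divisors $Q\in C^{(m-1)}$ such that the tensors $s_Q\otimes t_Q$ form a holomorphic frame of $H^0(L_p)\otimes H^0(K-L_p)$ near $p_0$.
So $s\otimes t_p=\sum_Qc_Q(p)\,s_Q\otimes t_Q$ with holomorphic coefficients.
The leading term of $\theta$ at $z(p)$ is $c(p)\vartheta_{L_p}$, where $c$ is holomorphic and nowhere zero.
Applying $\partial_Q$ to \eqref{eq:lift} and using \eqref{eq:CB}, we obtain
$$
c(p)\langle w(p),s_Qt_Q\rangle=-(\partial_QD_v\theta)(z(p)).
$$
Hence
$$
\psi=-c(p)^{-1}\sum_Qc_Q(p)\,(\partial_QD_v\theta)(z(p))\,d\zeta,
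$$
which proves the claim.

Let $e_1,\dots,e_g$ be the standard basis of $\CC^g$.
The maps $(z,\tau)\mapsto(z+e_\nu,\tau)$ and $(z,\tau)\mapsto(z+\tau e_\nu,\tau)$ preserve the ideal of $\mathcal{S}$.
They send $(w,v)$ to $(w,v)$ and to $(w+ve_\nu,v)$, respectively.
So $\psi$ is unchanged by a covering transformation homologous to $\alpha_\nu$, and it increases by $\sum_iv(st_i,\omega_\nu)\eta_i$ under one homologous to $\beta_\nu$.
The integral of $\psi$ over the boundary of a fundamental polygon is zero.
Pairing the sides of the polygon, we get
$$
0=\sum_{\nu=1}^g\int_{\alpha_\nu}\sum_iv(st_i,\omega_\nu)\,\eta_i=\sum_iv(st_i,\eta_i).
\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:gauss}
Suppose that $v$ comes from $\xi\in H^1(T_C)$ and lifts at a separated bundle $L$.
Then $\xi$ vanishes on the image of $\mu'_L$.
\end{lemma}
\begin{proof}
On the relative Picard variety of the Kuranishi family of $C$, the theta function is, near $L$, a unit times $\det\Phi$.
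Here $\Phi$ is an $m\times m$ matrix of holomorphic functions which computes the cohomology of the universal bundle.
It vanishes at $L$, and its linear part along $\Pic^{g-1}(C)$ is $(s_it_l)$.
The lift $(w,v)$ defines a tangent vector at $L$ lying over $\xi$.
Let $\gamma$ be the derivative of $\Phi$ along this vector, viewed as a bilinear form on $H^0(L)\times H^0(K-L)$.
The term of degree $m-1$ of $D_v\theta+\partial_w\theta$ at $L$ is a non-zero multiple of $\vartheta_L^\gamma$.
So $\vartheta_L^\gamma=0$, and $\gamma=0$ by \eqref{eq:CB} and Lemma~\ref{lem:sep}.
Now $\gamma$ is the obstruction to extending the sections of $L$ to this first order deformation of $(C,L)$.
Its restriction to $\Ker\mu_L$ is $\xi\circ\mu'_L$ up to sign \cite[XXI.5]{ACG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $\tau_0$ be a period matrix of any smooth plane curve $C$ of degree $d$, and let $\NN$ be the whole germ of $\tilde{\NN}$ at $\tau_0$.
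By Lemma~\ref{lem:Z} and Proposition~\ref{prop:plane}~(1), the fiber of $\mathcal{Z}(\NN')$ over $\tau_0$ contains $W$ for every irreducible component $\NN'$ of $\NN$.
By Proposition~\ref{prop:plane}~(2) and Lemma~\ref{lem:lift}, every $v\in T_{\NN,\tau_0}$ lifts at $\OO_C(a)+D$ for general $D\in C^{(n)}$.
Propositions~\ref{prop:key} and \ref{prop:spanplane} show that $v$ vanishes on $R(K)$, so $v$ comes from some $\xi\in H^1(T_C)$.
By Lemma~\ref{lem:gauss}, $\xi$ vanishes on $J(\OO_C(a))$.
Hence
$$
\dim T_{\NN,\tau_0}\leq3g-3-\bigl((d-3)^2-1\bigr)=\frac{d(d+3)}{2}-8.
$$
The deformations of $C$ in the plane fill a subspace of $H^1(T_C)$ of exactly this dimension, and the period map is an immersion at $C$ because $C$ is not hyperelliptic.
So $\NN$ contains a germ of a manifold of this dimension which consists of period matrices of smooth plane curves.
By the bound on its tangent space, $\NN$ equals this germ.
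The Jacobians of smooth plane curves thus form an analytically open subset of $\NN^m_{g,n}$.
This subset is constructible and irreducible, so it is Zariski open and its closure is an irreducible component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gonal}]
The closure $\mathcal{T}$ of the set of $k$-gonal Jacobians is irreducible of dimension $2g+2k-5$ \cite[Chapter~XXI]{ACG}.
By Corollary~\ref{cor:split}, it lies in an irreducible component $\mathcal{P}$ of $\NN^m_{g,n}$.
Let $\tau_0$ be a period matrix of $C_0$, and let $\mathcal{H}$ be the base of a versal deformation of the covering $\pi:C_0\to\PP^1$.
It is smooth, and outside a proper analytic subset it parameterizes coverings to which Corollary~\ref{cor:split} applies.
Its image in $\mathfrak{H}_g$ lies in a local irreducible component $\NN$ at $\tau_0$ of the inverse image of $\mathcal{P}$, and $\dim\NN=\dim\mathcal{P}$.

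Let $L=M_\Gamma+D$ with $D$ general.
We claim that $(L,\tau_0)\in\mathcal{Z}(\NN)$.
In the relative Picard variety over $\mathcal{H}$, let $\Sigma$ be the locus of line bundles with direct image $E_0$.
It contains $L$ by Proposition~\ref{prop:gonal}.
Its codimension is everywhere at most $u(E_0)=g-n$, so its dimension at $L$ is at least $\dim\mathcal{H}+n$.
On the other hand, $\Sing_m\Theta$ has dimension at most $n$ at $L$ by (A3), so the fibers of $\Sigma\to\mathcal{H}$ have dimension at most $n$ near $L$.
Hence $L$ is a limit of points of $\Sigma$ lying over general coverings.
These points belong to $\mathcal{Z}(\NN)$ by Lemma~\ref{lem:Z} and Corollary~\ref{cor:split}.
Since $\mathcal{Z}(\NN)$ is closed, the claim follows.

By Lemma~\ref{lem:lift}, every $v\in T_{\NN,\tau_0}$ lifts at all these $L$, and at the points of $\Sing_m\Theta$ near them.
By Proposition~\ref{prop:key}, $v$ vanishes on $I$.
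At a nearby point $L'\in\Sigma_{E_0}$, the term of degree $m-2$ in \eqref{eq:lift} gives $D_v\vartheta_{L'}=0$.
So $v$ also vanishes on the quadrics $\partial_Q\vartheta_{L'}$ for $Q\in C_0^{(m-2)}$.
By Proposition~\ref{prop:spangonal}~(2) and (3), $v$ vanishes on $R(K)$, and so it comes from some $\xi\in H^1(T_{C_0})$.
By Lemma~\ref{lem:gauss}, $\xi$ vanishes on $J$.
Proposition~\ref{prop:spangonal}~(1) now gives
$$
\dim\mathcal{P}\leq\dim T_{\NN,\tau_0}\leq3g-3-(g-2k+2)=\dim\mathcal{T},
$$
and therefore $\mathcal{P}=\mathcal{T}$.
\end{proof}

\end{document}
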